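\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title[Fano manifolds with secant defective variety of lines]{On the cohomology of Fano manifolds with secant defective variety of lines}
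\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Barth-Larsen type for manifolds of Picard number one covered by lines, with range given by the secant defect of the variety of lines through a general point. In the borderline case this variety is, up to an isomorphic projection, that of a Hermitian symmetric space.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Barth and Larsen \cite{ba,la}, a smooth variety $X\subset\P^N$ has the cohomology of projective space in all degrees below its secant defect $\delta(X)$. For many Fano manifolds this gives no information. The variety $E_7/P_7\subset\P^{55}$, for instance, has $\delta(X)=0$, and yet its Betti numbers agree with those of projective space up to degree $9$. One is led to ask what controls the low degree cohomology of such a manifold.

Let $X$ be a Fano manifold of dimension $n$ and index $i_X$. In degree $2$ there is Mukai's conjecture, proved by Wi\'sniewski \cite{wi}: if $2i_X>n+2$, then $b_2(X)=1$. In higher degree one can use the variety $\L_x\subset\P^{n-1}$ of lines through a general point. If $-K_X=i_XH$, $2i_X\ge n+3$ and the secant lines of $\L_x$ fill $\P^{n-1}$, then $\delta(X)\ge 2i_X-n$ by results of Hwang-Kebekus and Ionescu-Russo \cite{hk,ir2}, so that the Barth-Larsen theorem applies to $X$. This method needs $X$ itself to be secant defective, and it needs index greater than half the dimension.

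We show that neither condition is necessary: the secant defect of $\L_x$ suffices.

\begin{bthm}\label{main1}
Let $X\subset\P^N$ be a smooth irreducible non-linear variety of dimension $n$ with $\rho(X)=1$. Suppose that, for general $x\in X$, the variety $\L_x$ is non-empty and irreducible, with secant defect $\delta$. Then
$$H^l(X,\Q)\cong H^l(\P^n,\Q)\quad\hbox{for } l\le\delta+1.$$
\end{bthm}

The range is sharp for Grassmannians and spinor varieties of every size. The next theorem describes what happens in the first degree beyond it.

\begin{bthm}\label{main2}
Let $X$ be as in Theorem \ref{main1} and suppose that $b_{\delta+2}(X)\ne b_{\delta+2}(\P^n)$. Then there is a variety $S$ in the table
$$\begin{tabular}{|c|c|c|}
\hline
$S$ & $\L(S)$ & $\delta$ \\
\hline
$Q_{2m},\ m\ge2$ & $Q_{2m-2}$ & $2m-2$ \\
\hline
$\Gr(a,a+b),\ a,b\ge2$ & $\P^{a-1}\times\P^{b-1}$ & $2$ \\
\hline
$\OG^+(m,2m),\ m\ge5$ & $\Gr(2,m)$ & $4$ \\
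\hline
$E_6/P_1$ & $\OG^+(5,10)$ & $6$ \\
\hline
$E_7/P_7$ & $E_6/P_1$ & $8$ \\
\hline
\end{tabular}$$
such that $\L_x\subset\P^{n-1}$ is $\L(S)$, in its minimal embedding, or an isomorphic projection of it. Moreover $X\cong S$ if one of the following holds:
\begin{itemize}
\item[(i)] $\L_x$ is linearly normal.
\item[(ii)] The secant variety of $\L_x$ is $\P^{n-1}$.
\item[(iii)] $\delta\notin\{2,4\}$.
\end{itemize}
\end{bthm}

Thus $\delta\ge1$ implies $b_3(X)=0$, and $\delta\ge3$ implies $b_4(X)=1$ and $b_5(X)=0$. Among the manifolds with $\L_x$ linearly normal and $\delta\ge2$, the Grassmannians are exactly those with $b_4\ge2$. One point is left open: we do not know whether a proper projection can occur when $\delta\in\{2,4\}$.

The difficulty in Theorem \ref{main1} is that nothing is assumed about lines through special points. We handle their degenerations by adapting to intersection cohomology Hartshorne's proof \cite{h} of Barth's theorem, and then use the chains of two lines studied in \cite{hk}. For Theorem \ref{main2} we show that a new cohomology class forces $X$ to contain quadrics, and conclude with the results of Russo \cite{ru}, Ionescu-Russo \cite{ir1} and Mok \cite{m}. The use of the ruled join and its diagonal goes back to the connectedness theorems, see \cite{fl}.

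\section{Notation}

The ground field is $\C$ and cohomology has rational coefficients, unless we say otherwise.

\begin{notation}\hfill
\begin{itemize}
\item $\P(V)$ is the space of one-dimensional subspaces of $V$, and $\widehat Y\subset V$ is the cone over $Y\subset\P(V)$.
\item $\Sec Y$ is the secant variety of $Y$. If $Y$ is irreducible, $\delta(Y)=2\dim Y+1-\dim\Sec Y$.
\item A class in $H^k(Y)$ is {\it standard} if it is restricted from $\P(V)$. A term $c\psi^{k/2}$, with $\psi$ the hyperplane class, is understood to be $0$ when $k$ is odd.
\item A smooth $Y$ is {\it LQEL of type} $\delta(Y)>0$ if two general points of $Y$ lie on a quadric of dimension $\delta(Y)$ contained in $Y$.
\item $X\subset\P^N=\P(V)$ is as in Theorem \ref{main1}, and $h$ is its hyperplane class.
\item For general $x\in X$, $\L_x\subset\P(T_xX)$ is the smooth variety of lines of $X$ through $x$. We set $d=\dim\L_x$ and $\delta=\delta(\L_x)$.
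\end{itemize}
\end{notation}

\section{Two results on singular varieties}

The limits of $\L_x$ can be singular and reducible. For them, Barth's theorem holds modulo the following classes.

\begin{defi}
Let $Y$ be a projective scheme. A class in $H^k(Y)$ is {\it negligible} if it lies in $W_{k-1}H^k(Y)$.
\end{defi}

\begin{remark}\label{negl}
If a smooth projective, possibly disconnected, variety surjects onto $Y$, a class is negligible if and only if its pull-back vanishes \cite[Prop.~8.2.5]{d}. It is equivalent to require that its image in $IH^k(A)$ vanish for every irreducible component $A$ of $Y$ \cite{we}. Two consequences will be used.
\begin{itemize}
\item[(a)] If $K$ is pure of weight $k$ and $K\to H^k(Y)$ is a morphism of mixed Hodge structures, the image contains no non-zero negligible class, by strictness.
\item[(b)] If $Y$ is irreducible, $\dim Y>k$ and $\gamma\in H^k(Y)$ vanishes on a hyperplane section $Z$, then $\gamma$ is negligible. Indeed $\gamma$ comes from $H^k_c(Y\setminus Z)$, and $IH^k_c(Y\setminus Z)=0$ by Artin's vanishing theorem \cite[\S4.1]{bbd}.
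\end{itemize}
We will also use the hard Lefschetz theorem and the Hodge-Riemann relations for $IH^*$, see \cite{dcm}.
\end{remark}

The first result concerns a single variety.

\begin{lemma}\label{barth}
Let $F\subset\P^r$ be reduced of pure dimension $d$, with hyperplane class $\psi$. Let $1\le\delta\le d$ and suppose that $\dim\Sec F\le 2d+1-\delta$. For every $\gamma\in H^k(F)$ there is $c\in\Q$ such that
$$\psi^{d+1-\delta}(\gamma-c\psi^{k/2})=0.$$
If $k<\delta$, then $\gamma-c\psi^{k/2}$ is negligible.
\end{lemma}
\begin{proof}
Set $s=2d+1-\delta$. Enlarging $\P^r$ if necessary, assume $r\ge s$. A general projection maps $F$ homeomorphically onto its image in $\P^s$, and we identify the two. An irreducible component $A$ has a class $[A]\in H^{2(s-d)}_F(\P^s)$. The composition
$$H^*_F(\P^s)\to H^*(\P^s)\to H^*(F)$$
is $H^*(F)$-linear, so it sends $\gamma[A]$ to $(\deg A)\psi^{s-d}\gamma$. This class is therefore standard, which is the first assertion. If $k<\delta$, then $s-d\le d-k$. By hard Lefschetz, $\psi^{s-d}$ is injective on $IH^k$ of every component of $F$, and Remark \ref{negl} gives the second assertion.
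\end{proof}

The second one is its version in families.

\begin{lemma}\label{family}
Let $\mathcal P\to B$ be the projectivization of a vector bundle on a smooth irreducible projective variety, with tautological class $\psi$. Let $Y\subset\mathcal P$ be closed and flat over $B$, with general fiber smooth, irreducible and non-linear, of dimension $d$ and secant defect $\delta$. Let $1\le q\le\delta$, let $K$ be a pure Hodge structure of weight $q$ and let $\phi:K\to H^q(Y)$ be a morphism of mixed Hodge structures. If the classes in $\phi(K)$ are standard on the general fiber, then they are restricted from $\mathcal P$.
\end{lemma}
\begin{proof}
We have $\delta\le d$ because the general fiber is not linear. Every fiber $F$ is connected of pure dimension $d$. Restrict the family to a smooth curve joining the image of $F$ to a general point of $B$. By flatness, two distinct points of $F$ are limits of points of the general fiber. Hence $\dim\Sec F_{\rm red}\le2d+1-\delta$, and Lemma \ref{barth} applies to $F_{\rm red}$.

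Subtracting from $\phi$ a morphism with values in $\Q\psi^{q/2}$, we can assume that $\phi(K)$ vanishes on the general fiber. We first prove that
\begin{equation}\label{allfibers}
\phi(K)_{|F}=0\quad\hbox{for every fiber } F.
\end{equation}
Let $\sum m_AA$ be the cycle of $F$. Its homology class in $Y$ does not depend on $F$. Let $\gamma=\phi(\kappa)$, where $\kappa\in K\otimes\C$ has pure Hodge type. By Lemma \ref{barth} there is $c\in\C$ with $\psi^{d+1-q}(\gamma_{|F}-c\psi^{q/2})=0$. If $q$ is even, it follows that
$$0=\sum m_A\int_A\gamma\psi^{d-q/2}=c\sum m_A\deg A,$$
so that $c=0$. Therefore the image of $\gamma$ in $IH^q(A)$ is primitive for every $A$. Now
$$\sum m_A\int_A\gamma\overline\gamma\,\psi^{d-q}=0,$$
because this is true on the general fiber. By the Hodge-Riemann relations the summands, multiplied by one and the same power of $\sqrt{-1}$, are non-negative, and each vanishes only if $\gamma$ is zero in $IH^q(A)$. So $\phi(K)_{|F}$ consists of negligible classes, and Remark \ref{negl}(a) gives \eqref{allfibers}.

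Let $\Omega=\mathcal P\setminus Y$, with projection $g:\Omega\to B$, and consider the exact sequence
$$H^q(\mathcal P)\to H^q(Y)\stackrel{\partial}{\longrightarrow}H^{q+1}_c(\Omega).$$
Let $\P^r$ be the fiber of $\mathcal P$ containing $F$. For $b\le q+1\le 2d$, the stalk of $R^bg_!\Q$ is
$$H^b_c(\P^r\setminus F)=H^{b-1}(F)/H^{b-1}(\P^r).$$
When $b\le q$, this has weights at most $b-2$ by Lemma \ref{barth}. Consequently $H^a(B,R^bg_!\Q)$ has weights at most $a+b-2$ for $b\le q$. For this estimate, and for the compatibility of the Leray spectral sequence with mixed Hodge structures, see \cite[4.5, 4.6]{sa}. It follows that the kernel of
$$H^{q+1}_c(\Omega)\to H^0(B,R^{q+1}g_!\Q)$$
has weights at most $q-1$. By \eqref{allfibers} this kernel contains $\partial\phi(K)$, which is pure of weight $q$. Hence $\partial\phi(K)=0$.
\end{proof}

\section{Entry loci and chains of lines}

We begin by showing that a class in the first degree not covered by Barth's theorem is detected on entry loci.

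\begin{lemma}\label{entry}
Let $C\subset\P(W)$ be smooth, irreducible and non-linear, of dimension $d$ and secant defect $\delta\ge1$. Let $v\in\widehat{\Sec C}$ be general and let $\Sigma$ be an irreducible component of
$$\{u\in\widehat C: v-u\in\widehat C\}.$$
Let $\overline\Sigma\subset\P(W\oplus\C)$ be its closure, with the morphisms $\tau_1,\tau_2:\overline\Sigma\to C$ given by $\tau_1[u:t]=[u]$ and $\tau_2[u:t]=[tv-u]$. Then:
\begin{itemize}
\item[(i)] $\Sigma$ has dimension $\delta$ and is stable under $u\mapsto v-u$.
\item[(ii)] If $\beta\in H^\delta(C)$ is not standard, then $\tau_1^*\beta-\tau_2^*\beta$ is not negligible.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J=\P(\O(-1,0)\oplus\O(0,-1))\to C\times C$, with points $[u_1:u_2]$ and tautological class $\xi$. The base scheme of the map $J\dashrightarrow\Sec C$, $[u_1:u_2]\mapsto[u_1+u_2]$, is the smooth subvariety $\Delta=\{u_1=-u_2\}\cong C$. On the blow-up $\widetilde J$ of $J$ along $\Delta$ we get a morphism, whose general fiber is smooth of dimension $\delta$. Our $\Sigma$ is the complement of the exceptional divisor in a connected component $\widetilde\Sigma$ of this fiber.

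The involution exchanging $u_1$ and $u_2$ preserves the fibers. It fixes $\Delta$ pointwise and acts by $-1$ on its normal bundle, so it fixes the exceptional divisor pointwise. Since $\Sigma$ is affine of positive dimension, $\widetilde\Sigma$ meets this divisor. This proves (i).

For (ii), let $\psi$ be the hyperplane class of $C$ and use subscripts for the pull-backs from the two factors. On $\overline\Sigma$ we have $\psi_1=\psi_2$. By Lemma \ref{barth} we can then assume that $\beta$ is primitive and non-zero. Choose $\beta'\in H^\delta(C)$ with $\int_C\beta\beta'\psi^{d-\delta}\ne0$ and set $s=\dim\Sec C=2d+1-\delta$. The push-forward of $\xi^s$ to $C\times C$ is $\sum_{a+b=s-1}\psi_1^a\psi_2^b$, and $\int_C\beta\psi^b=0$ for every $b$. Hence
\begin{equation}\label{nonzero}
\int_J(\beta_1-\beta_2)\beta'_1\xi^s=\deg C\int_C\beta\beta'\psi^{d-\delta}\ne0.
\end{equation}
Pulling back $s$ general hyperplanes of $\P(W)$, we represent $\xi^s$ by a cycle supported on the union of $\Delta$ and finitely many general fibers. The class $\beta_1-\beta_2$ vanishes on $\Delta$. By \eqref{nonzero} it is non-zero on some component of a general fiber of $\widetilde J\to\Sec C$. As $\widetilde J$ is irreducible, monodromy permutes these components transitively, so it is non-zero on $\widetilde\Sigma$.
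\end{proof}

We now turn to $X$. Being uniruled with $\rho(X)=1$, it is a Fano manifold, so that $b_1(X)=0$ and $b_2(X)=1$.

\begin{remark}\label{lines}
We recall two known consequences of $\rho(X)=1$.
\begin{itemize}
\item[(a)] Two general points of $X$ are joined by a general chain of $r$ lines, for every $r\gg0$ (see \cite[IV.4.14]{k}, \cite{hk}). Here each link is a general line through a general point of the previous one.
\item[(b)] Let $W_x\subseteq T_xX$ be the span of $\widehat\L_x$. If the Pl\"ucker points of the tangent lines to $\L_x$ span $\Lambda^2W_x$, then $W_x=T_xX$ \cite[\S2]{hw}.
\end{itemize}
By (b), a linear $\L_x$ would be all of $\P(T_xX)$, and $X$ would be linear. So $\L_x$ is not linear.
\end{remark}

Let $\mathcal C$ be the variety of triples $(x,z,y)$, where $z\in X$ is general and $x,y\ne z$ lie on distinct lines $\ell_1,\ell_2\in\L_z$. It is irreducible of dimension $n+2d+2$. Let $D\subset X\times X$ be the closure of its image under $(x,z,y)\mapsto(x,y)$. The following computation is essentially contained in \cite{hk} and \cite[\S3]{ir2}.

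\begin{lemma}\label{chains}
The general fiber of $\mathcal C\to D$ has dimension $\delta$.
\end{lemma}
\begin{proof}
We have ${T_X}_{|\ell_j}\cong\O(2)\oplus\O(1)^{\oplus d}\oplus\O^{\oplus(n-1-d)}$. The fiber $T_j\subset T_zX$ of its positive part is the affine tangent space to $\L_z$ at $[\ell_j]$. A first order deformation of the pointed line $(\ell_1,z)$ that still passes through $x$ is determined by the motion of $z$, which can be any vector of $T_1$. The same holds for $(\ell_2,z)$, $y$ and $T_2$. So the kernel of the differential of $\mathcal C\to X\times X$ is $T_1\cap T_2$. At a general point this has dimension $2(d+1)-(\dim\Sec\L_z+1)=\delta$ by Terracini's lemma. We conclude by generic smoothness.
\end{proof}

Let $M$ be the component of the Fano scheme of $X$ whose lines cover $X$, with its reduced structure. Let $U\subset\P(T_X)$ be the universal line, with projections $\pi:U\to M$ and $e:U\to X$. The projective bundle formula defines a morphism of mixed Hodge structures
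$$T=\pi_*e^*:H^l(X)(1)\to H^{l-2}(M)$$
such that $e^*\alpha-e^*h\cdot\pi^*T(\alpha)$ is pulled back from $M$. The class $\lambda=T(h^2)$ is the Pl\"ucker class, and the tautological class of $\P(T_X)$ restricts on $U$ to $\psi=\pi^*\lambda-2e^*h$.

Suppose that a variety parametrizes lines of $M$ with two marked points $x,z$. We write $\alpha_x,\alpha_z$ for the two pull-backs of $\alpha\in H^*(X)$, and $\psi_x=\lambda-2h_x$. Then
\begin{equation}\label{diff}
\alpha_z-\alpha_x=(h_z-h_x)T(\alpha).
\end{equation}
For $\alpha=h^2$ this reads
\begin{equation}\label{psi}
(h_z-h_x)\psi_x=(h_z-h_x)^2.
\end{equation}

\section{Known examples and classification results}

\begin{example}\label{hss}
The varieties $S$ of Theorem \ref{main2} are Hermitian symmetric spaces. In the minimal embedding of $S$, the variety of lines through a point is $\L(S)$, minimally embedded and with the secant defect shown in the table (see \cite{hw,ru}). Counting Schubert cells gives $b_{\delta+2}(S)=2$ in every case. The secant variety of $\L(S)$ fills the ambient space exactly when $S$ is
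\begin{equation}\label{rank2}
Q_{2m},\quad\Gr(2,m),\quad\OG^+(5,10)\quad\hbox{or}\quad E_6/P_1.
\end{equation}
For $S=E_7/P_7$ it is a cubic hypersurface of $\P^{26}$.
\end{example}

We will need three theorems.

\begin{thm}[Mok \cite{m}]\label{mok}
Let $S$ be as in Theorem \ref{main2}. If $\L_x\subset\P(T_xX)$ is projectively equivalent to $\L(S)$ for general $x$, then $X\cong S$.
\end{thm}

\begin{thm}[Russo {\cite[Thm.~2.3 and Prop.~1.3]{ru}}]\label{russo}
Let $Y$ be an LQEL manifold of type $\delta(Y)\ge3$. Its Picard group is generated by the hyperplane class. The variety of lines through a general point $y$ is irreducible and linearly normal, it has secant defect $\delta(Y)-2$, and its secant variety is $\P(T_yY)$.
\end{thm}

\begin{thm}[Ionescu-Russo \cite{ir1}]\label{cc}
An LQEL manifold of type $2$ with $b_2\ge2$ is a Segre variety $\P^a\times\P^b$, $a,b\ge1$, or an isomorphic projection of it.
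\end{thm}

The last statement is part of the classification of conic-connected manifolds. The other ones with $b_2\ge2$, which are inner projections of $v_2(\P^m)$ and hyperplane sections of Segre varieties, have secant defect $1$.

\section{Proof of Theorem \ref{main1}}

We prove a statement that also reaches degree $\delta+2$.

\begin{prop}\label{inj}
Let $3\le l\le\delta+2$ and let $\alpha\in H^l(X)$. If $T(\alpha)_{|\L_x}$ is standard for general $x\in X$, then $\alpha$ is standard.
\end{prop}
\begin{proof}
Sending $x$ to $\L_x$ defines a rational section of the relative Hilbert scheme of $\P(T_X)\to X$. Resolving it, we find a birational morphism $B\to X$, with $B$ smooth and projective, such that the strict transform $Y\subset\mathcal P=\P(T_X)\times_XB$ of $U$ is flat over $B$.

The classes satisfying the hypothesis form a Hodge substructure $K$ of $H^l(X)(1)$. Apply Lemma \ref{family} to the composition of $T$ with the pull-back to $Y$. We get classes $b_j\in H^{l-2-2j}(B)$ such that
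$$T(\alpha)=\sum_jb_j\psi^j\quad\hbox{on } Y.$$
Define $A\in H^*(B)[t]$ and its coefficients $a_j\in H^{l-2j}(B)$ by
$$A(t)=\alpha+\sum_jb_j(t-h)^{j+1}=\sum_ja_jt^j.$$
Since $A(h)=\alpha$ and $H^*(X)\to H^*(B)$ is injective, it is enough to show that
\begin{equation}\label{aj}
a_j=0\quad\hbox{for } 2j<l.
\end{equation}

Choose a smooth projective model $\widetilde D$ of $D$ on which both projections lift to morphisms to $B$. Choose a smooth projective model $\widetilde{\mathcal C}$ of $\mathcal C$ with a morphism $f:\widetilde{\mathcal C}\to\widetilde D$, on which $z$ defines a morphism to $X$ and both $(x,\ell_1)$ and $(y,\ell_2)$ define morphisms to $Y$. By \eqref{diff} and \eqref{psi}, applied to $\ell_1$ and to $\ell_2$, we have on $\widetilde{\mathcal C}$
$$\sum_ja_{j,x}h_z^j=\alpha_z=\sum_ja_{j,y}h_z^j.$$
Set $c_j=a_{j,x}-a_{j,y}\in H^{l-2j}(\widetilde D)$. Then $c_j=0$ if $2j=l$, and
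\begin{equation}\label{cj}
\sum_{2j<l}f^*c_j\cdot h_z^j=0.
\end{equation}
Suppose that some $c_j$ is non-zero, and take the largest such $j$. We have $j\le\frac{l-1}{2}\le l-2\le\delta$. By Lemma \ref{chains} the general fiber of $f$ has dimension $\delta$, and $z$ is generically injective on it. Thus $f_*h_z^\delta$ is a positive number, while $f_*h_z^k=0$ for $k<\delta$. Multiplying \eqref{cj} by $h_z^{\delta-j}$ and pushing forward gives $c_j=0$, a contradiction. Therefore
\begin{equation}\label{equal}
a_{j,x}=a_{j,y}\quad\hbox{on }\widetilde D,\hbox{ for every } j.
\end{equation}

By Remark \ref{lines}(a) there is a smooth projective variety $Z$, birational to a variety of general chains of $2r$ lines, on which the two endpoints define a surjective morphism $Z\to B\times B$. We can assume that each of the $r$ consecutive pairs of links defines a morphism $Z\to\widetilde D$. By \eqref{equal}, the class $a_j\otimes1-1\otimes a_j$ pulls back to zero on $Z$. It is then zero on $B\times B$, which proves \eqref{aj}.
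\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The cases $l\le2$ hold because $X$ is Fano with $\rho(X)=1$. Let $3\le l\le\delta+1$. Since $\L_x$ is smooth, Lemma \ref{barth} shows that every class in $H^{l-2}(\L_x)$ is standard. Now apply Proposition \ref{inj}.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Set $l=\delta+2$ and fix a non-standard class $\alpha\in H^l(X)$. Since $b_2(X)=1$, we have $\delta\ge1$. By Proposition \ref{inj}, the class $\beta=T(\alpha)_{|\L_z}$ is not standard for general $z\in X$.

Let $\widehat D\subset\widehat X\times\widehat X$ be the cone over $D$ in both factors, and consider the addition map $\widehat D\to V$. Take a general $(x,z,y)\in\mathcal C$ and general lifts $\hat x,\hat z,\hat y\in V$. Set
$$p=\hat x+\hat y.$$
Identify $T_zX$ with $T_{\hat z}\widehat X/\C\hat z$, and let $u_1,u_2$ and $v=u_1+u_2$ be the classes of $\hat x,\hat y$ and $p$. Then $[u_1],[u_2]$ are general points of $\L_z$. Since $\L_z$ is not linear, the line joining them is not contained in $\L_z$. So the plane $\langle x,z,y\rangle$ is not contained in $X$, and its general point $[p]$ does not belong to $X$.

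By generic smoothness, the fiber of $\widehat D\to V$ over $p$ has a unique irreducible component $E$ through $(\hat x,\hat y)$. We embed $E$ in $V$ by the first projection and let $\overline E\subset\P(V\oplus\C)$ be its closure, with hyperplane class $\eta$. As $[p]\notin X$, there are morphisms
$$\sigma_1,\sigma_2:\overline E\to X,\qquad\sigma_1[w:t]=[w],\quad\sigma_2[w:t]=[tp-w].$$
Both pull $h$ back to $\eta$, and they agree on the hyperplane section $t=0$. Hence the class
$$\theta=\sigma_1^*\alpha-\sigma_2^*\alpha\in H^l(\overline E)$$
vanishes on that section. It therefore comes from $H^l_c(E)$ and, since $\eta_{|E}=0$,
\begin{equation}\label{killed}
\eta\,\theta=0.
\end{equation}

Let $\Sigma$ be the component through $u_1$ of $\{u\in\widehat\L_z: v-u\in\widehat\L_z\}$, and let $G\subset T_{\hat z}\widehat X$ be its preimage. For $w\in G$, both $[w]$ and $[p-w]$ lie on lines through $z$, so that $(w,p-w)\in\widehat D$. Since $G$ is irreducible and contains $\hat x$, we get $G\subseteq E$. Its closure $\overline G$ is a cone of dimension $l-1$ over $\overline\Sigma$, with vertex $[\hat z:0]$. By Lemma \ref{entry}(i) we have $u_2\in\Sigma$, hence $\hat y\in G$.

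\begin{claim}\label{c1}
The class $\theta$ is not negligible. In particular $\dim E\le l$.
\end{claim}
\begin{proof}
Let $\widetilde\Sigma$ be a resolution of $\overline\Sigma$ and let $\widetilde G\to\widetilde\Sigma$ be the $\P^1$-bundle of the rulings of $\overline G$. With the notation of Lemma \ref{entry}, $\sigma_j$ maps the ruling over $[u:t]$ onto the line $\tau_j[u:t]\in\L_z$. The point $z$ is fixed, so \eqref{diff} shows that the pull-back of $\theta$ to $\widetilde G$ is
$$\eta\,(\tau_1^*\beta-\tau_2^*\beta).$$
Its push-forward to $\widetilde\Sigma$ is $\tau_1^*\beta-\tau_2^*\beta$, which is non-zero by Lemma \ref{entry}(ii). The bound on $\dim E$ follows from Remark \ref{negl}(b).
\end{proof}

\begin{claim}\label{c2}
The integer $l$ is even and $\overline E$ is a smooth quadric of dimension $l$.
\end{claim}
\begin{proof}
By Lemma \ref{chains} there is a $\delta$-dimensional family of points $z'$ with $(x,z',y)\in\mathcal C$. For each of them,
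$$\{(\hat x+s\hat z',\hat y-s\hat z'): s\in\C\}$$
is a line in the fiber of $\widehat D\to V$ through $(\hat x,\hat y)$, hence in $E$. As $(\hat x,\hat y)$ is general in $\widehat D$, through a general point of $\overline E$ there is a family of lines of dimension at least $l-2$.

If $\dim E\le l-1$, this forces $\overline E=\P^{l-1}$. Otherwise $\dim E=l$ by Claim \ref{c1}. By a theorem of B.~Segre \cite{se} (see also \cite{ro}), $\overline E$ is then a linear space, or it is swept out by a one-parameter family of linear spaces of dimension $l-1$, or it is a quadric hypersurface in its span.

Recall that $l\ge3$. Multiplication by the tautological class is injective on $H^l$ for $\P^{l-1}$, for $\P^l$ and for any $\P^{l-1}$-bundle over a smooth curve. If one of these surjects linearly onto $\overline E$, then $\theta$ is negligible by \eqref{killed}, against Claim \ref{c1}. So $\overline E$ is a quadric. If it is singular, or if $l$ is odd, every class in $H^l(\overline E)$ is standard, and \eqref{killed} gives $\theta=0$. This is again excluded by Claim \ref{c1}.
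\end{proof}

\begin{claim}\label{c3}
$\L_z$ is an LQEL manifold of even type $\delta$, and it spans $\P(T_zX)$.
\end{claim}
\begin{proof}
The cone $\overline G$ is a divisor in the smooth quadric $\overline E$. Hence it is the tangent hyperplane section at its vertex, and $\overline\Sigma$ is a smooth quadric of dimension $\delta$. The map $\tau_1$ is the projection from a point outside $\overline\Sigma$, so $\tau_1(\overline\Sigma)\subset\L_z$ is a smooth quadric of dimension $\delta$ or a linear space. It contains $[u_1]$ and $[u_2]$ but not the line joining them. Thus it is a quadric, and $\L_z$ is LQEL.

In particular $[u_1]$ and $[u_2]$ lie on a smooth conic in $\L_z$. The tangent lines to a conic span the second exterior power of its plane, which contains $u_1\wedge u_2$. Since $u_1,u_2$ are general, Remark \ref{lines}(b) applies.
\end{proof}

We now complete the proof by induction on the even integer $\delta$. If $\delta=2$, then $b_2(\L_z)\ge2$ because $\beta$ is not standard. By Theorem \ref{cc}, $\L_z$ is a Segre variety or an isomorphic projection of one.

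Let $\delta\ge4$. By Theorem \ref{russo}, $\L_z$ itself satisfies the hypotheses of Theorem \ref{main1}. Its variety of lines is linearly normal, has secant defect $\delta-2$, and has secant variety equal to the ambient space. Also, $\L_z$ carries the non-standard class $\beta$ in degree $(\delta-2)+2$. By induction and Example \ref{hss}, $\L_z$ is isomorphic to one of the varieties \eqref{rank2}. Its hyperplane class generates the Picard group, so it is the minimal embedding of that variety or an isomorphic projection of it.

The Segre varieties and the varieties \eqref{rank2} are the entries $\L(S)$ of the table. Together with Claim \ref{c3}, this proves the first assertion. Case (i) follows from Theorem \ref{mok}.

In case (ii), Lemma \ref{chains} gives $\dim D=n+2d+2-\delta=2n$. Then $D=X\times X$ and $l=\dim E=\delta(X)$. The variety $\sigma_1(\overline E)$ contains the general points $x,y$ but not $[p]$, so it is a quadric of dimension $l$. Thus $X$ is LQEL of type $l\ge4$. By Theorem \ref{russo}, $\L_z$ is linearly normal, and we are in case (i).

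In case (iii), $S$ is a quadric, $E_6/P_1$ or $E_7/P_7$. By Example \ref{hss} the secant variety of $\L(S)$ has codimension at most one. So either $\L_z=\L(S)$, or $\L_z$ is a projection whose secant variety is the ambient space. These are cases (i) and (ii), and Theorem \ref{main2} is proved.
\end{proof}

\end{document}
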